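\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\REG}{\mathsf{REG}}
\newcommand{\RAT}{\mathsf{RAT}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\GenInt}{\mathrm{GenInt}}
\newcommand{\HA}{\mathbf{F}_{\omega^\omega}}
\newcommand{\NL}{\textsc{NLogSpace}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\sel}{\mathord{\upharpoonright}}
\newcommand{\e}{\varepsilon}
\newcommand{\bl}{\square}
\newcommand{\hole}{{\bullet}}
\newcommand{\st}{\trianglelefteq}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\mask}{mask}
\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
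\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\nxt}{next}
\newcommand{\head}[1]{\paragraph{\underline{#1}}}

\title{A Trichotomy for Graph Logics with Embedding Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding a rational relation $S$ to a graph logic with regular path comparisons leads to the intersection problem: does a given regular relation meet $S$? Barcel\'o, Figueira and Libkin showed that this is undecidable for suffix and subword, and decidable but not multiply recursive for subsequence.

We settle the problem for every relation that extracts one word from another according to a regular language of kept and dropped positions. The problem is in \NL, or $\HA$-complete, or undecidable, and an algorithm tells which. The same boundary of decidability holds for the generalized intersection problem and for query evaluation. We also prove a trichotomy for rational inputs. Finally, we show that no such classification exists for all rational relations: already for those contained in the subsequence relation, the intersection problem takes every recursively enumerable Turing degree.
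\end{abstract}

\section{Introduction}

Queries over graph databases often have to compare the labels of paths. Extended conjunctive regular path queries (ECRPQs) \cite{BLLW} permit comparisons by regular relations, such as prefix. Suffix, subword and subsequence are rational but not regular. Whether such a relation $S$ can be added to ECRPQs depends on its \emph{intersection problem}: given a regular relation $R$, is $R\cap S$ nonempty?

Barcel\'o, Figueira and Libkin \cite{BFL} proved that this problem is undecidable for suffix and subword, and for certain relations built in the same way around the graph of a morphism. For subsequence it is a special case of the regular Post embedding problem of Chambart and Schnoebelen \cite{CS07,CS08}. It is shown in \cite{BFL} that this special case is still not multiply recursive, and that it remains decidable with several simultaneous subsequence constraints.

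Later work refined the picture for these relations. Karandikar and Schmitz \cite{KS13} gave bounds for subsequence in terms of the size of the alphabet. Karandikar and Schnoebelen \cite{KS15} added subsequence constraints on prefixes of a solution. Barcel\'o and Mu\~noz \cite{BM} determined the complexity of suffix, subword and subsequence comparisons in queries without regular relations. To our knowledge, no criterion was known that separates the decidable from the undecidable cases in a class containing all three relations.

There is a natural class to consider. Write $1$ for a position that is kept and $0$ for one that is dropped. Prefixes, suffixes, subwords and subsequences are then selected by the \emph{masks} in
\[
1^*0^*,\qquad 0^*1^*,\qquad 0^*1^*0^*,\qquad \{0,1\}^*,
\]
respectively. Every regular $T\subseteq\{0,1\}^*$ defines a rational relation $\sub_T$ in this way. These are the trajectory-based embedding relations of Domaratzki \cite{Dom}, which derive from shuffle on trajectories \cite{MRS}. They express, for example, that a word occurs in at most $k$ pieces, or in pieces of length at least $k$, or with a bound on the distance between matched letters, as in gap-constrained matching \cite{DKMS}.

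\head{Summary of results}
Our main result, Theorem~\ref{thm:main}, is an effective trichotomy for all the relations $\sub_T$. Their intersection problem is undecidable exactly when $T$ contains one of two explicit patterns. Otherwise either $\sub_T$ is regular and the problem is in \NL, or the problem is $\HA$-complete. Whenever it is decidable, so is the evaluation of ECRPQs extended with $\sub_T$. Theorems 5.1, 5.5 and 6.1 of \cite{BFL} are the instances given by the last three languages above. Theorem~\ref{thm:rat} gives a second trichotomy, for rational input relations.

One would most like such a classification for \emph{all} rational $S$. Theorem~\ref{thm:degrees} rules it out. For every recursively enumerable set there is a fixed rational relation, contained in subsequence, whose intersection problem is Turing equivalent to that set. Moreover, whether a given rational relation has a decidable intersection problem is a $\Sigma^0_3$-complete question.

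\head{Organization}
Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:masks} states the trichotomy, and Sections~\ref{sec:lower} and~\ref{sec:upper} prove its lower and upper bounds. Section~\ref{sec:beyond} treats rational inputs and arbitrary rational~$S$.

\section{Preliminaries}\label{sec:prelim}

\head{Words and relations}
We write $u\sub v$ if $u$ is a subsequence of $v$. As in \cite{BFL}, a subword is a contiguous factor. A relation on words is \emph{rational} ($\RAT$) if a nondeterministic automaton with one one-way head per word accepts it. It is \emph{regular} ($\REG$) if the heads can be made to move in lockstep, with shorter words padded on the right. Relations are given by such automata and are concatenated componentwise. Regular relations are effectively closed under Boolean operations, and binary rational relations under composition and inverse \cite{Ber,FS}. We say that $R$ \emph{meets} $S$ if $R\cap S\neq\emptyset$.

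\head{Intersection problems}
For $\mathcal R\in\{\REG,\RAT\}$, the problem $\Int(\mathcal R,S)$ asks whether a given binary $R\in\mathcal R$ meets $S$. The generalized problem $\GenInt(\REG,S)$ takes an $m$-ary $R\in\REG$ and a set $I\subseteq\{1,\dots,m\}^2$. It asks for a tuple $(w_1,\dots,w_m)\in R$ with $(w_i,w_j)\in S$ for all $(i,j)\in I$. When $S$ is defined over every alphabet, the alphabet is part of the input unless we say otherwise.

\head{Known results}
The class $\HA$ consists of the problems solvable in time $F_{\omega^\omega}(f(n))$ for a multiply-recursive $f$, where $F_{\omega^\omega}$ is the fast-growing function of index $\omega^\omega$. It is closed under multiply-recursive reductions, and is unaffected by nondeterminism or by an elementary overhead in time \cite{Sch}. We use the following facts.
\begin{itemize}
\item[(F1)] Over two letters, $\Int(\REG,\text{suffix})$ is undecidable \cite[Theorem 5.1]{BFL}. So is $\Int(\RAT,=)$, which contains Post's correspondence problem.
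\item[(F2)] $\Int(\REG,\sub)$ and $\Int(\RAT,\sub)$ are $\HA$-complete \cite{CS07,CS08,BFL,KS13}.
\item[(F3)] Call a sequence of words $x_0,x_1,\dots$ \emph{bad} if $x_a\not\sub x_b$ whenever $a<b$. For each constant $c$ there is a multiply-recursive $f$ such that every bad sequence over at most $n$ letters with $|x_a|\le nc^a$ for all $a$ has at most $F_{\omega^\omega}(f(n))$ terms \cite{SS,Sch}.
\end{itemize}

\section{Mask languages and the trichotomy}\label{sec:masks}

A \emph{mask} is a word over $\{0,1\}$. If $|t|=|v|$, then $v\sel t$ consists of the letters of $v$ at the positions where $t$ has a $1$. For a regular language $T$ of masks, define
\[
u\sub_T v\quad\Longleftrightarrow\quad u=v\sel t\text{ for some }t\in T\text{ with }|t|=|v|.
\]
Fix a complete DFA for $T$, and write $s\equiv s'$ if the masks $s$ and $s'$ induce the same map on its states. Fix $N\ge1$ such that $s^N\equiv s^{2N}$ for all $s$. A \emph{gap} is a factor $0^N$.

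The classification depends on where gaps can be inserted into the masks of $T$. A \emph{template} is a word over $\{0,1,\hole\}$. A \emph{filling} replaces each $\hole$, independently, by a word of $(0^N)^*$. It is \emph{trivial} if all these words are empty, and \emph{proper} otherwise. A template is \emph{frozen} if its trivial filling is in $T$ and none of its proper fillings is. A set of templates is frozen if all its members are. For a mask $z=z_1\cdots z_n$, put $\dot z=z_1\hole z_2\hole\cdots z_n\hole$.

We record three observations.
\begin{itemize}
\item Erasing some occurrences of $\hole$ from a frozen template leaves it frozen.
\item The frozen templates form an effectively regular language, since an NFA can guess a proper filling and run the DFA on it. Let $K\ge1$ be at least the number of states of a DFA for this language.
\item If $x\dot z^*y$ is frozen and $z\neq\e$, then $z$ contains a $1$. Otherwise inserting a gap at the end of $z^N$ would not change its $\equiv$-class.
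\end{itemize}

\begin{defi}
The language $T$ is \emph{bounded} if, for some $c$, no mask in $T$ has $0^c1^c$ as a subsequence. It is \emph{rigid} if there are masks $x,y$ and $z\ne\e$ such that one of the following holds:
\begin{itemize}
\item[(R1)] $x$ contains a gap and $x\,\dot z^*\,y$ is frozen;
\item[(R2)] $x\,\{h,\dot z\}^*\,y$ is frozen for some mask $h$ containing a $0$.
\end{itemize}
\end{defi}

To see the meaning of these conditions, imagine reading $u=v\sel t$ and $v$ in lockstep. The letters seen in $u$ but not yet matched in $v$ form a queue. Zeros of $t$ lengthen the queue, and inserted gaps are errors in its operation. Each of (R1) and (R2) lets us build an arbitrarily long queue and then operate it without errors.

\begin{thm}\label{thm:main}
Every regular $T\subseteq\{0,1\}^*$ falls into exactly one of the following cases, and the case is computable from an automaton for $T$.
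\begin{enumerate}
\item $T$ is bounded. Then $\sub_T$ is regular and $\Int(\REG,\sub_T)$ is in \NL.
\item $T$ is neither bounded nor rigid. Then $\Int(\REG,\sub_T)$ and $\GenInt(\REG,\sub_T)$ are $\HA$-complete.
\item $T$ is rigid. Then $\Int(\REG,\sub_T)$ is undecidable, already over a fixed alphabet that depends only on $T$.
\end{enumerate}
\end{thm}

In particular, rigidity does not depend on the choice of the DFA or of $N$.

Let $\mathrm{ECRPQ}(S)$ denote ECRPQs with additional path comparisons by $S$. By \cite[Lemmas 4.5 and 4.6]{BFL}, their evaluation reduces to $\GenInt(\REG,S)$, and $\Int(\REG,S)$ reduces to the evaluation of one query that depends only on the alphabet. These constructions take at most exponential time when the query and the alphabet vary. This gives the following.

\begin{cor}
Evaluation of $\mathrm{ECRPQ}(\sub_T)$ is decidable if and only if $T$ is not rigid. In case~2 its combined complexity is $\HA$-complete. In case~3 it is undecidable for a fixed query.
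\end{cor}

\head{Examples}
Suffix and subword are rigid, since $0^N1(1\hole)^*1$ is frozen. Occurrence in at most $k$ pieces is rigid for each $k\ge1$: put $(10)^{k-1}$ in front of these templates. If at most $k\ge1$ consecutive letters may be dropped, then no mask of $T$ contains a gap, and (R2) holds with $x=y=\e$, $h=01$ and $z=1$.

Occurrence in pieces of length at least $k$ belongs to case~2, since a gap can be inserted next to any zero or in the middle of any long run of ones. The language $\{00,1\}^*$ also belongs to case~2. The boundary can be delicate:
\[
0^*1^*\cup\{0,1\}^*101\{0,1\}^*\ \text{ is rigid, while }\ 0^*1^*\cup\{0,1\}^*010\{0,1\}^*\ \text{ is not.}
\]
For the first language $0^N1(1\hole)^*1$ is frozen. For the second, no template containing $\hole1\hole$ is frozen.

\medskip
We begin the proof with a finite test for rigidity.

\begin{lem}\label{lem:test}
$T$ is rigid if and only if there is a frozen template of one of the forms
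\begin{itemize}
\item[(i)] $x\dot sy$, where $|s|\ge K$ and $x$ contains a gap;
\item[(ii)] $x\dot s_0h_1\dot s_1\cdots h_K\dot s_Ky$, where every $|s_j|\ge K$ and every $h_j$ contains a $0$.
\end{itemize}
Moreover, if $x\dot sy$ is frozen and $|s|\ge K$, then $s=s'zs''$ with $z\ne\e$ and $xs'\dot z^*s''y$ frozen.
\end{lem}

\begin{proof}
Conditions (R1) and (R2) supply templates of the forms (i) and (ii). Conversely, run the DFA for frozen templates. On any $\dot s$ with $|s|\ge K$ it traverses a loop labeled $\dot z$ with $z\ne\e$. Iterating this loop and erasing the other occurrences of $\hole$ proves the last assertion. It also turns (i) into (R1).

In (ii), two of the $K+1$ loops obtained in this way are based at the same state. The part of the run between them is another loop at that state, and its label contains some $h_j$. Iterate the two loops in any order and erase all $\hole$ outside the copies of $\dot z$. This gives (R2).
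\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The templates in Lemma~\ref{lem:test} form a regular language, so rigidity is decidable. Let the DFA for $T$ have $n$ states. If $0^n1^n$ is a subsequence of a mask in $T$, pumping gives
\begin{equation}\label{eq:unbounded}
xg^*x'z^*y\subseteq T,\qquad\text{where $g$ contains a $0$ and $z$ contains a $1$.}
\end{equation}
Conversely, \eqref{eq:unbounded} makes $T$ unbounded. Hence boundedness is decidable. A rigid language is unbounded, as we see by repeating the gap, or $h$, and then repeating $z$.

Suppose that $T$ is bounded with constant $c$, and let $u=v\sel t$ with $t\in T$. After $\tau$ positions, the length of the queue described above is the minimum of two numbers: the number of zeros in $t$ up to $\tau$, and the number of ones after $\tau$. This is less than $c$. A lockstep automaton can therefore guess $t$ and keep the queue in its state. Its product with the automaton for $R$ can be searched in logarithmic space. This proves case~1.

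The remaining assertions are Theorems~\ref{thm:lower} and~\ref{thm:upper}.
\end{proof}

\section{The intersection problem: undecidable and hard cases}\label{sec:lower}

\begin{thm}\label{thm:lower}
If $T$ is unbounded, then $\Int(\REG,\sub_T)$ is $\HA$-hard. If $T$ is rigid, then it is undecidable over a fixed alphabet.
\end{thm}

One reduction gives both statements. A \emph{frame} is a set of templates whose trivial fillings are all in $T$ and which has one of three shapes:
\begin{itemize}
\item[(A)] $x\dot z^*y$, where $z$ contains both a $0$ and a $1$;
\item[(B)] $xg^*x'\dot z^*y$, where $g\in0^+$ and $z$ contains a $1$;
\item[(C)] $x\{h,\dot z\}^*y$, where $h$ contains a $0$ and $z\in1^+$.
\end{itemize}
An unbounded $T$ has a frame. Indeed, \eqref{eq:unbounded} gives shape (B) if $g\in0^+$, and otherwise shape (A) with $g$ in the role of $z$. A rigid $T$ has a frozen frame. Condition (R1) gives shape (B) by repeating the gap, and (R2) gives shape (A) or (C) according to whether $z$ contains a $0$.

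\begin{prop}\label{prop:reduction}
Fix a frame for $T$ and a regular mask language $T_0$. From a regular relation $R_0$ over $\Gamma$ one can compute in polynomial time a regular relation $R$, over an alphabet depending only on $\Gamma$ and the frame, such that:
\begin{itemize}
\item[(a)] if $R_0$ meets $\sub_{T_0}$, then $R$ meets $\sub_T$;
\item[(b)] if $R$ meets $\sub$, then $R_0$ meets $\sub$;
\item[(c)] if the frame is frozen and $R$ meets $\sub_T$, then $R_0$ meets $\sub_{T_0}$.
\end{itemize}
\end{prop}

Theorem~\ref{thm:lower} follows. For hardness, take $T_0=\{0,1\}^*$ and use (a), (b) and (F2). For undecidability, take $T_0=0^*1^*$ and use (a), (c) and (F1).

The rest of this section proves the proposition. As in \cite{BFL,KS13}, blanks keep the two words synchronized. In addition, every letter carries a position number, which forces every embedding to use a filling of the frame.

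\subsection{The construction}

We use an auxiliary alphabet of \emph{blocks}. Each block $b$ has a mask $\mu(b)$. Put
\[
V(b)=(b,1)(b,2)\cdots(b,|\mu(b)|),\qquad U(b)=V(b)\sel\mu(b),
\]
and extend $\mu$, $V$ and $U$ to morphisms. The pairs $(b,i)$ are the letters of $R$.

The \emph{cells} are the blocks in $\Gamma\cup\{\bl\}$, where $\bl$ is a new blank symbol. Every cell has mask $z^N$. Let $q=|z^N|$, and let $p\ge1$ be the number of ones in $z^N$.

\begin{lem}\label{lem:cells}
Let $\alpha,\beta$ be words of cells with $U(\alpha)=V(\beta)\sel t$. Then $\alpha\sub\beta$, and $t$ is a filling of $\hole\dot z^{N|\alpha|}$ that is proper unless $\alpha=\beta$.
\end{lem}

\begin{proof}
Let $i$ be a position of a $1$ in $z^N$. Keeping only the letters $(b,i)$ shows that $\alpha\sub\beta$. Write
\[
z^{N|\alpha|}=0^{d_0}10^{d_1}\cdots10^{d_n},\qquad t=0^{d'_0}10^{d'_1}\cdots10^{d'_n}.
\]
Each letter of $V(\alpha)$ or $V(\beta)$ determines its position modulo $q$, and both lengths are multiples of $q$. Hence $d'_j$ and $d_j$ are congruent modulo $q$. Since $d_j<q$, the difference $d'_j-d_j$ is a nonnegative multiple of $q$, and so of $N$. Thus $t$ is a filling. It is trivial only if $|\alpha|=|\beta|$, and then $\alpha=\beta$.
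\end{proof}

The remaining blocks depend on the frame. So does a relation $\mathit{Init}$ on words of blocks, which serves to build a long queue of blanks. In the table, $k$ is the number of zeros in $h$.
\[
\begin{array}{c|l|l}
&\text{blocks and their masks}&\mathit{Init}\\\hline
\text{(A)}&X:xz,\quad Y:y&(X,X)\,(\bl^q,\bl^p)^*\\
\text{(B)}&X:x,\quad G:g,\quad X':x'z,\quad Y:y&(XX',X)\,(\bl^{|g|},G^p)^*\,(\e,X')\\
\text{(C)}&X:xz,\quad H:(hz)^p,\quad Y:y&(XH,X)\,\{(H\bl^k,H),(\bl,\bl)\}^*\,(\e,H)
\end{array}
\]

Next, build a finite automaton $\mathcal Q$ over instructions $!a$ (write) and $?a$ (read), for $a\in\Gamma$. It guesses, position by position, a pair $(u_0,v_0)\in R_0$ and a mask $t_0\in T_0$ with $|u_0|\le|v_0|=|t_0|$. At position $j$ it first writes the $j$th letter of $u_0$, if there is one. It then reads the $j$th letter of $v_0$, if $t_0$ has a $1$ there. An accepting path thus writes $u_0$ and reads $v_0\sel t_0$.

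Turn $\mathcal Q$ into an automaton for a relation $\mathit{Sim}$ by the replacements
\[
!a\ \mapsto\ (a\bl^{q-1},\bl^p),\qquad ?a\ \mapsto\ (\bl^q,\bl^ja\bl^{p-1-j})\quad\text{for each }0\le j<p,
\]
and by adding an \emph{idle loop} $(\bl^q,\bl^p)$ at every state. Finally, put
\[
P=\mathit{Init}\cdot\mathit{Sim}\cdot(\{Y\}\times\bl^*Y),\qquad R=\{(U(\alpha),V(\beta)):(\alpha,\beta)\in P\}.
\]

Every label $(\alpha,\beta)$ of $\mathit{Sim}$, and every pair under a star in $\mathit{Init}$, satisfies $|U(\alpha)|=|V(\beta)|$. In shape (C) this uses $p=q$. So before the last factor of $P$ the two heads stay within a constant distance, and a lockstep automaton can buffer the difference. The last factor is a product of two regular languages. Hence $R$ is regular and computable in polynomial time.

\subsection{Proof of Proposition~\ref{prop:reduction}}

\emph{(a)} Say that a pair $(\alpha,\beta)$ \emph{has queue} $\gamma$, a word of cells, if $U(\alpha)=U(\beta)U(\gamma)$. The relation $\mathit{Init}$ contains pairs with queue $\bl^n$ for arbitrarily large $n$. In shape (A) this holds because $q>p$, and in shape (B) because $U(G)=\e$. In shape (C), suppose that the first component exceeds the second by $H\bl^n$. One pair $(H\bl^k,H)$ followed by $n$ pairs $(\bl,\bl)$ turns this excess into $H\bl^{n+k}$. The final pair $(\e,H)$ removes $H$.

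Suppose that $u_0=v_0\sel t_0$ with $(u_0,v_0)\in R_0$ and $t_0\in T_0$. On the corresponding path of $\mathcal Q$, each letter is written before it is read. The path is therefore a legal computation of a FIFO queue, from empty to empty. We simulate it with blanks between the letters.

Call $\bl^{n_0}a_1\bl^{n_1}\cdots a_r\bl^{n_r}$, with all $a_i\in\Gamma$, \emph{$c$-spaced} if every $n_i\ge c$. From a $(p(c+1)+c)$-spaced queue, any legal instruction can be simulated so as to leave a $c$-spaced queue:
\begin{itemize}
\item For $!a$, apply its label and then $c$ idle loops.
\item For $?a_1$, apply $\lfloor n_0/p\rfloor$ idle loops and then the label with $j=n_0\bmod p$.
\end{itemize}
Starting from a sufficiently long blank queue, we can thus follow the whole path. We end with a queue $\bl^n$ and append $(Y,\bl^nY)$. The resulting pair in $P$ satisfies $U(\alpha)=U(\beta)=V(\beta)\sel\mu(\beta)$. The mask $\mu(\beta)$ is the trivial filling of a template in the frame, so it belongs to $T$.

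\smallskip
\emph{(b)} Let $(\alpha,\beta)\in P$ arise from $u_0,v_0,t_0$, and let $i$ be a position of a $1$ in $z^N$. Consider the morphism that maps $(a,i)$ to $a$ for $a\in\Gamma$ and erases all other letters. It maps $U(\alpha)$ to $u_0$ and $V(\beta)$ to $v_0\sel t_0$. So $U(\alpha)\sub V(\beta)$ implies $u_0\sub v_0$.

\smallskip
\emph{(c)} Suppose now that $U(\alpha)=V(\beta)\sel t$ with $t\in T$. Each block $b\in\{X,X',H,Y\}$ occurs equally often in $\alpha$ and $\beta$. Every occurrence in $V(\beta)$ of a letter of $U(b)$ must therefore be kept. The other letters of $V(b)$, and those of $V(G)$, do not occur in $U(\alpha)$ and must be dropped. So $t$ agrees with $\mu$ on every block that is not a cell.

In shapes (A) and (B), the cells form a single factor of $\alpha$ and a single factor of $\beta$. In shape (C) we have $U(H)\ne\e$, and the $j$th copy of $H$ in $\alpha$ is matched with the $j$th copy in $\beta$. These copies divide the cells of $\alpha$ and $\beta$ into corresponding factors, possibly empty.

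Lemma~\ref{lem:cells} applies to each pair of corresponding factors. Each such factor follows a block whose mask ends in $z$, and the last $\hole$ of that $\dot z$ accounts for the leading $\hole$ in the lemma. Hence $t$ is a filling of a template in the frame. The frame is frozen and $t\in T$, so this filling is trivial. By the lemma, corresponding factors are equal. Therefore $u_0=v_0\sel t_0$. \qed

\section{The generalized intersection problem: decidable cases}\label{sec:upper}

\begin{thm}\label{thm:upper}
If $T$ is not rigid, then $\GenInt(\REG,\sub_T)$ is in $\HA$.
\end{thm}

We shorten a long solution by cutting between positions with comparable queues. This strategy comes from the proofs for subsequence in \cite[Theorem 6.1]{BFL} and \cite{KS15}. The new difficulty is that a cut inserts gaps into the masks, and $T$ may tolerate gaps only at certain places. We use an order on queues that leaves us free to choose those places. A mask that has no gap yet may need several cuts at once, and we select these by Ramsey's theorem.

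\subsection{Inserting gaps}

Put $L=N(K+2)$.

\begin{lem}\label{lem:insert}
Suppose that $T$ is not rigid, and let $|s|\ge K$.
\begin{enumerate}
\item If $xsy\in T$ and $x$ or $s$ contains a gap, then some proper filling of $x\dot sy$ is in $T$.
\item Suppose that $xy\in T$, that $h$ contains a $0$, and that $x$ and $xsh$ lead to the same state of the DFA for $T$. Then $x(\dot sh)^Ly$ has a filling in $T$ that is proper on the first copy of $\dot s$.
\end{enumerate}
\end{lem}

\begin{proof}
In item 1, if $s$ contains a gap, double it. Otherwise use Lemma~\ref{lem:test}(i).

For item 2, put $E=(sh)^N$, so that $EE\equiv E$ and $xE^{K+2}y\in T$. In each of the first $K+1$ copies of $E$, replace the initial $s$ by $\dot s$. By Lemma~\ref{lem:test}(ii), this template has a proper filling $xE_0\cdots E_KEy\in T$. Let $j$ be least with $E_j\ne E$. Since $x$ and $xE$ lead to the same state and $EE\equiv E$, the mask $xE_j\cdots E_KE^{j+1}y$ is also in $T$. It has the required form.
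\end{proof}

\subsection{Segments and their order}

Put $B=K+1$. Given a word $v$ and a mask $t$ of the same length, divide them from the left into \emph{segments} with masks of the form $0^{d_1}1\cdots0^{d_B}1$, followed by a remainder with fewer than $B$ ones. Let $\bar d=d$ if $d<N$, and $\bar d=N+(d\bmod N)$ otherwise. Then $0^{\bar d}\equiv0^d$.

The \emph{type} $b$ of a segment records its starting position modulo $N$, the word $\word(b)$ of its $B$ kept letters, and
\[
\mask(b)=0^{\bar d_1}\,\underbrace{10^{\bar d_2}\cdots10^{\bar d_B}}_{\text{core}}\,1 .
\]
The indicated \emph{core} has length at least $K$. We extend $\word$ and $\mask$ to morphisms on words of types.

A deterministic transducer $\D$ reads $(v,t)$ and outputs the type of each segment when that segment ends. Its state $\rho$ records the same data, including $\word(\rho)$ and $\mask(\rho)$, for the unfinished segment. The number of states is polynomial in the size of the alphabet. If $\D$ outputs $\theta$ and stops in $\rho$, then
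\[
v\sel t=\word(\theta)\word(\rho),\qquad t\equiv\mask(\theta)\mask(\rho).
\]

For words of types, write $b_1\cdots b_n\st\theta$ if $\theta=\beta_1\cdots\beta_n$, where each $\beta_j$ either equals $b_j$, or begins and ends with $b_j$ and contains at least $B$ occurrences of it. In the second case the $j$th letter is \emph{stretched} by this factorization. The relation $\st$ is reflexive, transitive and compatible with concatenation. It is a derivation order of the kind studied in \cite{BEH}. To obtain complexity bounds we reduce it directly to $\sub$.

\begin{lem}\label{lem:enc}
There is a rational function $\enc$, into words over an alphabet of polynomial size, such that $|\enc(\theta)|=|\theta|+1$, and $\enc(\theta')\sub\enc(\theta'')$ implies $\theta'\st\theta''$.
\end{lem}

\begin{proof}
For $\theta=b_1\cdots b_n$, let $\sigma_j$ consist of $b_j$ and the number of its occurrences in $b_1\cdots b_j$ modulo $B$. Let $\sigma_0$ and $\sigma_{n+1}$ be two distinct end markers. Put
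\[
\enc(\theta)=(\sigma_0,\sigma_1)(\sigma_1,\sigma_2)\cdots(\sigma_n,\sigma_{n+1}).
\]
Number these letters from $0$, and let $f$ embed $\enc(\theta')$ into $\enc(\theta'')$. The markers force $f(0)=0$ and $f(|\theta'|)=|\theta''|$. Let $\beta_j$ be the factor of $\theta''$ from position $f(j-1)+1$ to position $f(j)$. Both positions carry the value $\sigma_j$ of $\theta'$. If they differ, then the number of occurrences of $b_j$ grows between them by a positive multiple of $B$.
\end{proof}

Within the core of a stretched letter, we can place gaps wherever we wish.

\begin{lem}\label{lem:realize}
Suppose that $\D$ outputs $\theta''$ on $(v,t)$ and stops in $\rho$. Fix a factorization witnessing $\theta'\st\theta''$. Suppose that we can turn $\mask(\theta')\mask(\rho)$ into a mask of $T$ by replacing the core $s$ of each stretched letter by a proper filling of $\dot s$. Then $\word(\theta')\word(\rho)\sub_T v$.
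\end{lem}

\begin{proof}
We select letters of $v$. On the remainder, and on segments that correspond to unstretched letters, we follow $t$.

Let $b$ be stretched to $\beta$, and let $\word(b)=a_1\cdots a_B$. The filling of its core lengthens the run of zeros before $a_i$ for $i$ in some nonempty set $J\subseteq\{2,\dots,B\}$. Split $a_1\cdots a_B$ before each index in $J$. This gives $r$ pieces, where $2\le r\le B$. Among the segments of $\beta$, choose $r$ of type $b$, including the first and the last. Select the $j$th piece at its kept positions in the $j$th chosen segment, and select nothing else in $\beta$.

For $i\notin J$, the run of zeros before $a_i$ is the $i$th run of a segment of type $b$. For $i\in J$, it exceeds such a run by the distance between the $(i-1)$th kept positions of two different segments of type $b$. This distance is a positive multiple of $N$. So the mask we have built is $\equiv$-equivalent to the given mask of $T$.
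\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Take a solution $(w_1,\dots,w_m)$ with $\ell=\max_i|w_i|$ minimal, and an accepting run on it of the automaton for $R$. Call the pairs in $I$ \emph{constraints}. For each constraint $(i,j)$, fix $t\in T$ with $w_i=w_j\sel t$. Let $\theta$ and $\rho$ be the output and the last state of $\D$ on $(w_j,t)$. We omit the constraint from the notation.

For a multiple $\tau$ of $B$, let $\inn(\tau)$ be the prefix of $\theta$ of length $\min(\tau/B,|\theta|)$. Let $\out(\tau)$ be the output of $\D$ on the first $\min(\tau,|w_j|)$ positions. Segments have length at least $B$, so
\[
\inn(\tau)=\out(\tau)\,\pi(\tau)
\]
for a word $\pi(\tau)$, the queue at time $\tau$.

The \emph{checkpoints} are the numbers $B(2N)^a\le\ell$ for $a=0,1,\dots$. The \emph{profile} of a checkpoint $\tau$ records the state of the run after $\tau$ positions and the set of \emph{active} indices, namely those $i$ with $|w_i|\ge\tau$. For each constraint it also records:
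\begin{itemize}
\item the state of $\D$ after $\min(\tau,|w_j|)$ positions;
\item the state of the DFA for $T$ after $\mask(\inn(\tau))$;
\item whether $t$ contains a gap within its first $\tau$ positions.
\end{itemize}
A \emph{chain} is an increasing sequence of checkpoints with a common profile, along which $\enc(\pi(\tau))$ is $\sub$-nondecreasing for every constraint.

\begin{claim}\label{cl:chain}
There is a number $\Lambda$, elementary in $|I|$, such that no chain has $2\Lambda$ elements.
\end{claim}

The theorem follows from the claim. Associate a word with the $a$th checkpoint. Its first letter records the profile and the length of a longest chain ending there. This letter is followed by the words $\enc(\pi(\tau))$ for all constraints. We use pairwise disjoint alphabets for these parts.

These words form a bad sequence: an embedding of one in a later one would extend a longest chain, although their first letters record the same length. The alphabet has elementary size, and the $a$th word has length at most $1+|I|((2N)^a+1)$. So (F3) bounds the number of checkpoints, and $\ell$ is at most exponential in that number. Guessing and checking a solution of this length, together with its masks, is an $\HA$ algorithm.

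\begin{proof}[Proof of Claim~\ref{cl:chain}]
Let $\tau_1<\tau'_1<\dots<\tau_\Lambda<\tau'_\Lambda$ be a chain. We shall construct a shorter solution. Call the interval $(\tau_r,\tau'_r]$ the $r$th \emph{cut}. For each constraint, Lemma~\ref{lem:enc} lets us fix a factorization witnessing $\pi(\tau_r)\st\pi(\tau'_r)$. The cut \emph{changes} the constraint if these two words differ. A constraint is \emph{gap-free} if the common profile records no gap for it.

\smallskip
\emph{Step 1: constraints that change.}
Suppose that cut $r$ changes $(i,j)$. Then $0<|\pi(\tau_r)|<|\pi(\tau'_r)|$. The index $i$ is active, since otherwise $\inn$ is constant on the chain and $\pi$ cannot grow. Hence $j$ is active too. Also,
\begin{equation}\label{eq:zero}
t\text{ has a zero in }(\tau_r,\tau'_r],
\end{equation}
since otherwise $\inn$ and $\out$ grow equally over the cut.

Suppose in addition that the constraint is gap-free, and let $\sigma<\sigma'$ belong to the chain. Then $t$ has at least $\lfloor\sigma'/N\rfloor\ge\sigma$ ones up to position $\sigma'$. Therefore
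\begin{equation}\label{eq:sep}
\inn(\sigma)\text{ is a prefix of }\out(\sigma').
\end{equation}
Let $\lambda_r$ be the position in $\theta$ of the first stretched letter of $\pi(\tau_r)$.

If a later cut $r'$ also changes this constraint, then by \eqref{eq:sep} the factor by which $\inn(\tau'_r)$ extends $\inn(\tau_r)$ lies strictly between $\lambda_r$ and $\lambda_{r'}$. Delete this factor from $\theta$. In the mask of the resulting word, let $h(r,r')$ be the part strictly between the cores of these two letters.

\smallskip
\emph{Step 2: choosing the cuts.}
Color each pair $r<r'$ as follows. For each constraint, record whether $r$ changes it and whether $r'$ does. If both do and the constraint is gap-free, record also:
\begin{itemize}
\item the core of the letter at $\lambda_r$, and the state of the DFA just before this core in $\mask(\theta)$;
\item the $\equiv$-class of $h(r,r')$, and whether $h(r,r')$ contains a $0$.
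\end{itemize}
There are at most $c^{|I|}$ colors, where $c$ depends only on $T$. By Ramsey's theorem, an elementary $\Lambda$ guarantees $L+1$ cuts all of whose pairs have the same color. Renumber them $1,\dots,L+1$. Each constraint is changed by all of them or by none.

\smallskip
\emph{Step 3: cutting.}
Delete the positions in cuts $1,\dots,L$ from all active words. The resulting tuple $(w'_1,\dots,w'_m)$ is shorter. It belongs to $R$, because both ends of each cut have the same state and the same active indices.

Fix a constraint $(i,j)$, and make the same deletions in $t$ as in $w_j$. Obtain $\theta'$ from $\theta$ by deleting the factors by which $\inn$ grows over the $L$ cuts. Obtain $\theta''$ in the same way from the growth of $\out$. Equality of profiles gives
\[
w'_i=\word(\theta')\word(\rho),\qquad t':=\mask(\theta')\mask(\rho)\in T,
\]
since the factors deleted from $\mask(\theta)$ label loops of the DFA. It also shows that on $w'_j$, with the shortened copy of $t$, the transducer $\D$ outputs $\theta''$ and stops in $\rho$.

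For $r<L$, let $\iota_r$ and $o_r$ be the factors by which $\inn$ and $\out$ grow from $\tau'_r$ to $\tau_{r+1}$. Let $\iota_L$ and $o_L$ complete $\inn(\tau'_L)$ and $\out(\tau'_L)$ to $\theta$. Then
\[
\theta'=\out(\tau_1)\,\pi(\tau_1)\,\iota_1\cdots\iota_L,\qquad\theta''=\out(\tau_1)\,o_1\cdots o_L.
\]
We have $\pi(\tau'_r)\iota_r=o_r\pi(\tau_{r+1})$ for $r<L$, and $\pi(\tau'_L)\iota_L=o_L$. Hence
\begin{equation}\label{eq:telescope}
\pi(\tau_1)\iota_1\cdots\iota_L\ \st\ o_1\pi(\tau_2)\iota_2\cdots\iota_L\ \st\ \cdots\ \st\ o_1\cdots o_L .
\end{equation}

\smallskip
\emph{Step 4: restoring the masks.}
It remains to show that $w'_i\sub_Tw'_j$. In each of three cases we verify the hypothesis of Lemma~\ref{lem:realize}.

If the cuts do not change the constraint, then \eqref{eq:telescope} consists of equalities. So $\theta'=\theta''$, no letter is stretched, and $t'$ itself will do.

Suppose that they change it and that it is not gap-free. By \eqref{eq:telescope}, there is a factorization for $\theta'\st\theta''$ that stretches no letter of $\out(\tau_1)$. A gap occurs in the mask of $\out(\tau_1)$ or in that of the first letter of $\pi(\tau_1)$. So the core of every stretched letter contains a gap or comes after one. By Lemma~\ref{lem:insert}(1), we can fill these cores properly, one at a time, while staying in $T$.

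Finally, suppose that the cuts change the constraint and that it is gap-free. By \eqref{eq:sep}, the queues along the chain are disjoint factors of $\theta$. So for suitable words $\gamma_r$,
\[
\theta'=\gamma_0\pi(\tau_1)\gamma_1\cdots\pi(\tau_L)\gamma_L,\qquad
\theta''=\gamma_0\pi(\tau'_1)\gamma_1\cdots\pi(\tau'_L)\gamma_L .
\]
Combine the factorizations fixed at the start. The letters at $\lambda_1,\dots,\lambda_L$ are then stretched, and the one at $\lambda_1$ is the first stretched letter. By the choice of the cuts, they have a common core $s$, and
\[
t'=x\,s\,h(1,2)\,s\,h(2,3)\cdots s\,h(L,L+1)\,y .
\]
All the $h(r,r+1)$ are equivalent to $h=h(1,2)$. Deleting loops has not altered the states before the cores, so $x$ and $xsh$ lead to the same state. In particular, $xy\in T$.

We check that $h$ contains a $0$. By \eqref{eq:zero}, $t$ has a zero in cut $2$. It lies in a segment whose index is between $|\out(\tau_2)|+1$ and $|\out(\tau'_2)|+1\le|\inn(\tau'_2)|$. By \eqref{eq:sep}, this index is greater than $|\inn(\tau'_1)|$ and less than $\lambda_3$. So $h(1,3)$ contains a $0$. The pairs $(1,2)$ and $(1,3)$ have the same color, so $h$ contains one too.

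Lemma~\ref{lem:insert}(2) now fills the displayed cores within $T$, and fills the first one properly. Every stretched letter whose core is still unfilled then comes after a gap. Lemma~\ref{lem:insert}(1) deals with these letters one at a time.

Thus the shorter tuple satisfies every constraint, contradicting the minimality of $\ell$.
\end{proof}

\paragraph{Remark.}
The proof treats the masks of different constraints separately. Taking common values of $N$ and $K$, it also applies when the constraints use finitely many different non-rigid languages. Any finite set of the decidable relations can therefore be added to ECRPQs together.

\section{Rational inputs and arbitrary rational relations}\label{sec:beyond}

\subsection{Rational inputs}

A rational input can move its two heads apart without help from the mask. Accordingly, the conditions on $x$ and $h$ disappear from the criterion.

\begin{thm}\label{thm:rat}
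Let $T$ be regular. The problem $\Int(\RAT,\sub_T)$ is
\begin{enumerate}
\item in \NL, if the number of ones in the masks of $T$ is bounded;
\item undecidable over a fixed alphabet, if some set $x\dot z^*y$ with $z\ne\e$ is frozen;
\item $\HA$-complete otherwise.
\end{enumerate}
The case is computable from an automaton for $T$.
\end{thm}

\begin{proof}
The first condition is decidable by pumping, and the second by the last assertion of Lemma~\ref{lem:test}. In case~1 we guess the word $u$, which has bounded length, and search a product automaton for $v$.

Otherwise $xz^*y\subseteq T$ for some $z$ containing a $1$. In case~2, choose these masks so that $x\dot z^*y$ is frozen. Use the cells of Section~\ref{sec:lower} and blocks $X,Y$ with masks $xz,y$. For a rational relation $P$ over $\Gamma$, the relation
\[
R=\{(U(X\alpha Y),V(X\beta Y)):(\alpha,\beta)\in P\}
\]
is rational. If $P$ meets equality, then $R$ meets $\sub_T$. If $R$ meets $\sub_T$, then Lemma~\ref{lem:cells} shows that $P$ meets $\sub$, and in case~2 that $P$ meets equality. So case~2 follows from (F1).

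For hardness, first close $P$ under deleting letters from its second component. The closure meets equality if and only if it meets $\sub$, and this holds if and only if $P$ meets $\sub$. Now apply (F2).

In case~3, Lemma~\ref{lem:test} shows that $x\dot sy$ has a proper filling in $T$ whenever $xsy\in T$ and $|s|\ge K$. Given $R$ and a state $\rho$ of $\D$, let $P_\rho$ consist of the pairs $(\enc(\theta'),\enc(\theta''))$ such that, for some $(u,v)\in R$ and some mask $t$,
\begin{itemize}
\item $u=\word(\theta')\word(\rho)$ and $\mask(\theta')\mask(\rho)\in T$;
\item on $(v,t)$, the transducer $\D$ outputs $\theta''$ and stops in $\rho$.
\end{itemize}
This is a composition of rational relations and is computable in polynomial time. If $R$ meets $\sub_T$, then some $P_\rho$ meets $\sub$, with $\theta'=\theta''$. Conversely, suppose that $P_\rho$ meets $\sub$. Lemma~\ref{lem:enc} gives $\theta'\st\theta''$. We fill the cores of the stretched letters one at a time, and Lemma~\ref{lem:realize} gives $u\sub_Tv$. The upper bound follows from (F2).
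\end{proof}

\subsection{No classification for arbitrary rational relations}

A mask language constrains positions without looking at the letters. Once a relation may inspect the letters, every degree of difficulty appears.

\begin{thm}\label{thm:degrees}
From a Turing machine accepting a language $A$, one can compute a rational relation $S\subseteq{\sub}$ over a finite alphabet such that $A$ reduces to $\Int(\REG,S)$ in polynomial time, and $\Int(\REG,S)$ is decidable with an oracle for $A$.
\end{thm}

\begin{cor}
The problems $\Int(\REG,S)$, for rational $S\subseteq{\sub}$, take every recursively enumerable Turing degree. No computable time bound covers all the decidable ones. The set of two-tape automata whose relation $S$ makes $\Int(\REG,S)$ decidable is $\Sigma^0_3$-complete.
\end{cor}

The second assertion uses the time hierarchy theorem. For the third, recall that the set of machines accepting a recursive language is $\Sigma^0_3$-complete \cite{Rog}. The theorem reduces this set to ours. The converse reduction exists because $\Int(\REG,S)$ is recursively enumerable uniformly in $S$.

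The proof borrows an idea from Vyalyi's universality theorem for regular realizability problems \cite{Vya}: make an instance positive as soon as it can be pumped. There the fixed language has $A$ built into it. Here the fixed relation must be rational, so it has to generate the computations for $A$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
We may assume that the machine is deterministic, has one tape, and never moves off its left end. We also assume that it always makes a first step, and that accepting configurations have no successor. A configuration is a word with the state attached to the scanned letter. The initial configuration $\gamma_w$ on input $w$ consists of an end marker, $w$ and one blank.

Let $\Gamma$ consist of the configuration letters and a filler $\circ$. Let $J$ be a word listing $\Gamma$, and put $c=|\Gamma|+1$. Define a morphism by $\code(a)=aJ$. For $x,\gamma\in\Gamma^*$,
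\begin{equation}\label{eq:code}
|x|\le|\gamma|\quad\text{implies}\quad x\sub\code(\gamma).
\end{equation}

Suppose that the letters of $\gamma$ other than $\circ$ spell a configuration that has a successor. Obtain $\nxt(\gamma)$ by performing one step on these letters in place, inserting $\circ^{c-1}$ after every letter of the word, and changing the last $\circ$ to a blank. Each step adds a tape cell, so the head never runs out of tape. The partial function $\nxt$ is rational, and $|\nxt(\gamma)|=|\code(\gamma)|$.

Over $\Gamma\cup\{\#\}$, let $S=S_1\cup S_2\cup S_3$, where the three parts are as follows.
\begin{itemize}
\item $S_1$ consists of the pairs $u\sub v$ in which $u$ is not a prefix of $v$. These are the pairs $(xau',xbv')$ with letters $a\ne b$ and $au'\sub v'$.
\item $S_2$ consists of the pairs $(x\#u',\ y\#\code(\gamma)\#v')$ with $x,y,\gamma\in\Gamma^*$, $|x|<|\gamma|$ and $u'\sub v'$.
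\item $S_3$ consists of the pairs
\[
\bigl(\code(\gamma_1)\#\cdots\code(\gamma_k)\#,\ \ \code(\gamma_w)\#\code(\nxt(\gamma_1))\#\cdots\code(\nxt(\gamma_k))\#\bigr),
\]
where $w$ is any input, $k\ge1$, and $\nxt(\gamma_k)$ spells an accepting configuration.
\end{itemize}
All three are rational, and by \eqref{eq:code} they are contained in $\sub$.

If $(u,v)\in S_3$ and $u$ is a prefix of $v$, then $\gamma_1=\gamma_w$ and $\gamma_{j+1}=\nxt(\gamma_j)$ for $j<k$. So there is exactly one such pair $H_w$ for each $w\in A$, and there are no others. Given $w\in A$, we can compute $H_w$ by running the machine.

For an input $w$, let $R_w$ be the regular relation of pairs $(u,v)$ in which $u$ is a prefix of $v$ and $v$ begins with $\code(\gamma_w)\#\code(\nxt(\gamma_w))\#$. It does not meet $S_1$. It does not meet $S_2$ either, because $|\code(\gamma_w)|=|\nxt(\gamma_w)|$. Hence it meets $S$ if and only if $w\in A$. This is the required reduction.

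Conversely, let $R$ be given by a lockstep automaton with $n$ states. We can decide whether $R$ meets $S_1$, by removing the prefix pairs from $R$ and applying (F2). To test $S_2$, take a new letter $\$$ and apply the rational maps
\[
x\#u'\mapsto\$^{|x|+1}u',\qquad y\#\code(\gamma)\#v'\mapsto\$^{|\gamma|}v'
\]
to the two components of $R$. The image meets $\sub$ exactly when $R$ meets $S_2$, so (F2) applies again.

If $R$ meets neither $S_1$ nor $S_2$, then $R\cap S$ consists of pairs $H_w$. Suppose that $H_w\in R$ with $|w|\ge n$. An accepting run has a loop inside $\code(\gamma_w)$, which is a common prefix of the two components. Removing the loop makes the first $\#$-free factor shorter than $\nxt(\gamma_w)$ and leaves the rest unchanged. The resulting pair lies in $R\cap S_2$, a contradiction. So it suffices to ask the oracle about all $w$ with $|w|<n$, and to test $H_w\in R$ for those in $A$.
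\end{proof}

\section{Conclusions}

Table~\ref{tab} collects the complexity of the intersection problem for the relations $\sub_T$. For the designer of a graph query language, it gives a finite test of whether a proposed comparison of this kind keeps evaluation decidable. It also shows that every such comparison that is not already regular is at least as expensive as subsequence. For arbitrary rational relations no such test exists.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
&$R\in\REG$&$R\in\RAT$\\\hline
in \NL&$T$ bounded&boundedly many ones\\\hline
undecidable&(R1) or (R2)&some $x\dot z^*y$ frozen\\\hline
$\HA$-complete&otherwise&otherwise\\\hline
\end{tabular}
\caption{Deciding whether $R$ meets $\sub_T$, for a regular mask language $T$.}\label{tab}
\end{table}

Two questions remain open. Our undecidability proof uses an alphabet that grows with $T$, and we have not classified the relations $\sub_T$ over a prescribed alphabet, such as two letters. We have also not treated regular languages of edit scripts, in which positions may be dropped from both words.

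\begin{thebibliography}{99}\small
\bibitem{BFL} P.~Barcel\'o, D.~Figueira, L.~Libkin. Graph logics with rational relations. \emph{Logical Methods in Computer Science} 9(3:01), 2013.
\bibitem{BLLW} P.~Barcel\'o, L.~Libkin, A.~W.~Lin, P.~T.~Wood. Expressive languages for path queries over graph-structured data. \emph{ACM Trans.\ Database Syst.} 37(4), 2012.
\bibitem{BM} P.~Barcel\'o, P.~Mu\~noz. Graph logics with rational relations: the role of word combinatorics. \emph{ACM Trans.\ Comput.\ Log.} 18(2), 2017.
\bibitem{Ber} J.~Berstel. \emph{Transductions and Context-Free Languages}. Teubner, 1979.
\bibitem{BEH} W.~Bucher, A.~Ehrenfeucht, D.~Haussler. On total regulators generated by derivation relations. \emph{Theoret.\ Comput.\ Sci.} 40, 1985.
\bibitem{CS07} P.~Chambart, Ph.~Schnoebelen. Post embedding problem is not primitive recursive, with applications to channel systems. \emph{FSTTCS}, 2007.
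\bibitem{CS08} P.~Chambart, Ph.~Schnoebelen. The ordinal recursive complexity of lossy channel systems. \emph{LICS}, 2008.
\bibitem{DKMS} J.~D.~Day, M.~Kosche, F.~Manea, M.~L.~Schmid. Subsequences with gap constraints: complexity bounds for matching and analysis problems. \emph{ISAAC}, 2022.
\bibitem{Dom} M.~Domaratzki. Trajectory-based embedding relations. \emph{Fundamenta Informaticae} 59(4):349--363, 2004.
\bibitem{FS} C.~Frougny, J.~Sakarovitch. Synchronized rational relations of finite and infinite words. \emph{Theoret.\ Comput.\ Sci.} 108, 1993.
\bibitem{KS13} P.~Karandikar, S.~Schmitz. The parametric ordinal-recursive complexity of Post embedding problems. \emph{FoSSaCS}, 2013. arXiv:1211.5259.
\bibitem{KS15} P.~Karandikar, Ph.~Schnoebelen. Generalized Post embedding problems. \emph{Theory Comput.\ Syst.} 56(4), 2015. arXiv:1109.1691.
\bibitem{MRS} A.~Mateescu, G.~Rozenberg, A.~Salomaa. Shuffle on trajectories: syntactic constraints. \emph{Theoret.\ Comput.\ Sci.} 197:1--56, 1998.
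\bibitem{Rog} H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.
\bibitem{Sch} S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM Trans.\ Comput.\ Theory} 8(1), 2016. arXiv:1312.5686.
\bibitem{SS} S.~Schmitz, Ph.~Schnoebelen. Multiply-recursive upper bounds with Higman's lemma. \emph{ICALP}, 2011. arXiv:1103.4399.
\bibitem{Vya} M.~N.~Vyalyi. On complexity of regular realizability problems. arXiv:1211.0606, 2012.
\end{thebibliography}

\end{document}
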